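\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\e{\epsilon}
\def\Z{\mathbb{Z}}
\def\Prob{\mathbb{P}}
\def\one{\mathbf{1}}
\def\bfe{\mathbf{e}}
\def\bfv{\mathbf{v}}
\def\bfy{\mathbf{y}}
\def\bfz{\mathbf{z}}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{Near Perfect Matchings in $k$-uniform Hypergraphs without Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matching in an $n$-vertex $k$-uniform hypergraph is near perfect if it has $\lfloor n/k\rfloor$ edges.
Han bounded the minimum $d$-degree that forces such a matching by means of the lattice-based absorbing method.
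We give a short proof of his theorem, in a slightly stronger form, that uses no absorbing sets and no reachability.
We enlarge a matching directly, by exchanging a bounded number of its edges, and we control divisibility by the growth of sumsets in an abelian group.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a family $E(H)$ of $k$-element subsets, called edges, of a vertex set $V(H)$.
A \emph{matching} is a set of pairwise disjoint edges. When $|V(H)|=n$, it is \emph{near perfect} if it has $\lfloor n/k\rfloor$ edges.
Let $1\le d\le k-1$. A \emph{neighbor} of a $d$-set $D$ is a $(k-d)$-set whose union with $D$ is an edge. The \emph{degree} of $D$ is the number of its neighbors, and $\delta_d(H)$ is the least degree of a $d$-set.

\subsection{Degree thresholds for matchings}
Write $m_d^s(k,n)$ for the least $m$ such that every $n$-vertex $k$-graph with $\delta_d(H)\ge m$ has a matching with $s$ edges, and put $m_d'(k,n):=m_d^{\lfloor n/k\rfloor}(k,n)$. The threshold for almost perfect matchings is
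\[
c^*_d(k):=\lim_{\alpha\to0}\lim_{n\to\infty} m_d^{\lfloor n/k-\alpha n\rfloor}(k,n)\Big/\binom{n-d}{k-d}.
\]
The inner limit can only increase as $\alpha$ decreases. So for fixed $\alpha,\gamma>0$ and large $n$, the condition $\delta_d(H)\ge(c_d^*(k)+\gamma)\binom{n-d}{k-d}$ gives a matching that misses at most $\alpha n$ vertices.

When $k\mid n$, the absorbing lemma of H\`an, Person and Schacht~\cite{HPS} shows that $m'_d(k,n)$ is asymptotic to $\max\{1/2,c_d^*(k)\}\binom{n-d}{k-d}$.
The equality $c_d^*(k)=1-(1-1/k)^{k-d}$ was proved for $k-d\le4$ in~\cite{AFHRRS} and for $d\ge k/2$ in~\cite{KOTo}.
It now follows in general from the solution of Feige's conjecture by Fu, Han, Wang, Yan, Zhang and Zhou and by Nie and Wei (see~\cite{MS}). Our proof does not need it.

\subsection{Near perfect matchings}
Throughout, $\ell\in\{0,\dots,k-1\}$ is the residue of $n$ modulo $k$.
For $d=k-1$ and $\ell\ne0$, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS09} found that the threshold drops to about $n/k$, and Han~\cite{Han1} determined it exactly.
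For smaller $d$, Han~\cite{Han2} discovered that divisibility can still be an obstacle.

\begin{construction}[\cite{Han2}]\label{con:db}
Choose an integer $j$ and split $n$ vertices into two parts $V_1,V_2$ with $|V_1|\equiv\lfloor n/k\rfloor j+\ell+1\pmod{\ell+2}$. The edges are the $k$-sets $e$ with $|e\cap V_1|\equiv j\pmod{\ell+2}$.
\end{construction}

If $|V_1|=pn$, then a $d$-set with $i$ vertices in $V_1$ has degree $\big(\Prob[i+\Bin(k-d,p)\equiv j]+O(1/n)\big)\binom{n-d}{k-d}$, where the congruence is modulo $\ell+2$.
Han defines $g(k,d,\ell)$ as the limit of the largest value of $\delta_d/\binom{n-d}{k-d}$ in this construction. Thus\footnote{A part with fewer than $d$ vertices is of no use, because then some $d$-set with at most one vertex in that part has degree $O(n^{k-d-1})$.}
\begin{equation}\label{eq:g}
g(k,d,\ell)=\max_{j}\,\max_{0\le p\le1}\,\min_{0\le i\le d}\Prob\big[i+\Bin(k-d,p)\equiv j \pmod{\ell+2}\big].
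\end{equation}
The main theorem of~\cite{Han2} is the following.

\begin{theorem}[{\cite[Theorem 1.7]{Han2}}]\label{thm:Han}
If $k\ge4$, $1\le d\le k-2$ and $\ell\neq0$, then
\[
\big(\max\{g(k,d,\ell),c_d^*(k)\}+o(1)\big)\binom{n-d}{k-d}\le m_d'(k,n)\le\big(\max\{g(k,d,1),c_d^*(k)\}+o(1)\big)\binom{n-d}{k-d}.
\]
\end{theorem}

Our purpose is to give a simple proof of Theorem~\ref{thm:Han}. At no extra cost, the argument yields a better upper bound. Let
\[
\rho(k,d,\ell):=\begin{cases}0&\text{if }\ell\ge k-d,\\ g(k,d,1)&\text{if }\ell=1<k-d,\\ 1/(\ell+2)&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
For all $1\le d\le k-1$ and $0\le\ell\le k-1$,
\[
m_d'(k,n)\le\big(\max\{\rho(k,d,\ell),c_d^*(k)\}+o(1)\big)\binom{n-d}{k-d}.
\]
\end{theorem}

The case $\ell=0$ is the bound of~\cite{HPS}.
The case $d=k-2$, $\ell\ge2$, combined with the known value of $c^*_{k-2}(k)$, is the second theorem of Han's paper~\cite[Theorem 1.8]{Han2}, which has a separate proof there.
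The case $\ell\ge k-d$ in general is due to Chang, Ge, Han and Wang~\cite{CGHW}. They also obtained the constant $1/4$ for $\ell\ge2$ and a range of $d$. All of these earlier proofs use absorption.

\subsection{Augmenting a maximum matching}
The proof in~\cite{Han2} partitions most of the vertices into classes of mutually reachable vertices, merges classes along transferrals, and examines the resulting lattices case by case. It then sets aside an absorbing family and two further matchings before it looks for an almost perfect matching.

We set nothing aside. A maximum matching $M$ covers almost all vertices, so a bounded random sample of \emph{edges of $M$} inherits the degree condition.
A theorem of Erd\H{o}s then gives a blow-up of one such sample that is itself made of edges of $M$.
If $M$ is not near perfect, we rematch this blow-up together with $k+\ell$ uncovered vertices and gain an edge.
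The rematching is a linear equation in a $k$-graph of bounded size. Sumsets give an integer solution, and linear programming duality makes it nonnegative.

Several ingredients have earlier sources.
Edge-lattices come from Keevash and Mycroft~\cite{KM}, and their coset groups appear in~\cite{KKM,Han2,HT}.
The closest work in method is that of Lang~\cite{Lang} on perfect tilings. From it we take the idea of passing to a blow-up of a sample and combining integral and fractional solutions there. (Inheritance of degrees by samples is also used in~\cite{FK}.)
Lang samples vertices and finishes by absorption; sampling from $M$ is what lets us stop after a single blow-up.
The use of the lightest $d$-set in Lemma~\ref{lem:space} follows~\cite{AFHRRS}, and the growth of iterated sumsets is folklore.

\medskip
In Section~2 we deduce Theorem~\ref{thm:Han} from Theorem~\ref{thm:main}, which we prove in Section~3. Section~4, which is not needed for the proofs, shows that the lower bound in Theorem~\ref{thm:Han} is not always tight.

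\medskip
\noindent\textbf{Notation.}
We write $[s]=\{1,\dots,s\}$, and $\one_Y$ for the indicator vector of a set $Y$. The constants in a hierarchy $x\ll y\ll z$ are chosen from right to left, each small enough in terms of the previous ones.

\section{Proof of Theorem~\ref{thm:Han}}

We need two numerical bounds:
\begin{equation}\label{eq:bounds}
c_d^*(k)\ge\frac1{d+1},\qquad\text{and}\qquad g(k,d,1)\ge\frac14\quad\text{if }d\le k-2.
\end{equation}
The $k$-sets meeting a fixed set of slightly fewer than $n/k$ vertices show that $c_d^*(k)\ge1-(1-1/k)^{k-d}$. The first bound follows, since Bernoulli's inequality gives $(1-1/k)^{-(k-d)}\ge1+\frac{k-d}{k-1}\ge1+\frac1d$.
For the second, take $p=1/2$ in~\eqref{eq:g}. Two fair coins give each residue modulo $3$ with probability at least $1/4$, and adding further independent coins preserves this.

\begin{proof}[Proof of Theorem~\ref{thm:Han}]
For $\ell\ge2$ we have $\rho(k,d,\ell)\le1/4\le g(k,d,1)$, and for $\ell=1$ we have $\rho(k,d,1)=g(k,d,1)$. So Theorem~\ref{thm:main} gives the upper bound.

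The lower bound is as in~\cite{Han2}. The term $c_d^*(k)$ comes from its definition.
In Construction~\ref{con:db}, the number of vertices of $V_1$ missed by a near perfect matching would lie in $\{0,\dots,\ell\}$ and be congruent to $\ell+1$ modulo $\ell+2$. This is impossible, which gives the term $g(k,d,\ell)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We use three classical results.
\begin{itemize}
\item \emph{Stiemke's theorem}~\cite{Sti}. Given integer vectors $\bfv_1,\dots,\bfv_N$, either some combination of them with positive integer coefficients is zero, or there is a real vector $w$ such that the numbers $w\cdot\bfv_i$ are nonnegative and not all zero.
\item \emph{McDiarmid's inequality}~\cite{McD}. If $Z$ is a function of $N$ independent random variables, and changing one of them changes $Z$ by at most $c$, then $\Prob[Z\le\mathbb EZ-\gamma]\le\exp(-2\gamma^2/(Nc^2))$ for $\gamma>0$.
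\item \emph{Erd\H{o}s's theorem}~\cite{Erd}. Given $s,t\in\mathbb N$ and $\eta>0$, if $M$ is a large enough finite set, then every subset of $M^s$ of size at least $\eta|M|^s$ contains a product $M_1\times\dots\times M_s$ with all $|M_i|=t$.
\end{itemize}

Put $\delta:=\max\{\rho(k,d,\ell),c_d^*(k)\}$. Fix $\gamma>0$ and choose
\[
1/n\ll1/s\ll\e\ll\gamma,1/k.
\]
Let $X:=[s]\times[k]$, and call the sets $\{i\}\times[k]$ its \emph{rows}. Later each row will stand for an edge of a matching. A set is \emph{crossing} if it has at most one vertex in each row.
A \emph{template} is a $k$-graph on $X$ in which every crossing $d$-set has degree at least $(\delta+2\gamma)\binom{ks}{k-d}$.

In a template, any set $B\subseteq X$ with $|B|\le\e s$ has the following two properties.
\begin{enumerate}
\item[(T1)] Every crossing $d$-set has at least $(\delta+\gamma)\binom{ks}{k-d}$ neighbors that avoid $B$.
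\item[(T2)] Every vertex lies in an edge whose other vertices avoid $B$.
\end{enumerate}
Indeed, at most $\e s(ks)^{k-d-1}\le\gamma\binom{ks}{k-d}$ sets of size $k-d$ meet $B$, which gives (T1). For (T2), extend the vertex to a crossing $d$-set by vertices outside $B$ and apply (T1).

\subsection{The edge-lattice of a template}

\begin{lemma}\label{lem:div}
Let $R$ be a template, and let $L\subseteq\Z^X$ be the lattice generated by the vectors $\one_f$, $f\in E(R)$.
Then every $\bfz\in\Z^X$ with coordinate sum congruent to $\ell$ modulo $k$ is the sum of a vector in $L$ and $\ell$ unit vectors, not necessarily distinct.
\end{lemma}

\begin{proof}
Let $G:=\Z^X/L$. The \emph{value} of a vertex or a set of vertices is the image in $G$ of its indicator vector, so edges have value $0$.
Let $G_j$ be the image of the vectors with coordinate sum congruent to $j$ modulo $k$. Since the vectors in $L$ have coordinate sums divisible by $k$, the sets $G_0,\dots,G_{k-1}$ are distinct cosets of the subgroup $G_0$.

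Two $d$-sets with a common neighbor have the same value. Hence the crossing $d$-sets take fewer than $1/\delta$ values, and so at most $d$ values by~\eqref{eq:bounds}.
Fixing $d-1$ vertices of a crossing $d$-set and varying the last one, we see that the vertices take at most $d+k(d-1)\le kd$ values.
Let $A$ be the set of values taken by at least $kd$ vertices, and let $B$ be the set of vertices with values outside $A$. Then $|B|\le(kd)^2\le\e s$.

Write $jA\subseteq G_j$ for the set of sums of $j$ elements of $A$, with repetitions allowed and $0A=\{0\}$. It suffices to prove that $\ell A=G_\ell$.
Any $d$ elements of $A$ can be realized greedily as the values of the vertices of a crossing $d$-set. Therefore
\begin{equation}\label{eq:dA}
|dA|<1/\delta\le d+1.
\end{equation}

By (T2), $A$ generates $G$ and $0\in kA$.
So each element of $G_0$ is an integer combination of $A$ whose coefficient sum is divisible by $k$, and the relation $0\in kA$ lets us make this sum zero. That is, $A-A$ generates $G_0$.
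Now $iA+a\subseteq(i+1)A$ for all $a\in A$. If $|(i+1)A|=|iA|$, then these translates coincide, so $iA$ is invariant under $A-A$ and equals $G_i$. Also, $iA=G_i$ implies $(i+1)A=G_{i+1}$.
Thus the sumsets grow strictly until they fill a coset, and for every $j\ge0$,
\begin{equation}\label{eq:growth}
jA=G_j\quad\text{or}\quad|jA|\ge j+1.
\end{equation}
By~\eqref{eq:dA} and~\eqref{eq:growth}, $dA=G_d$ and $|G_0|<1/\delta$.
Each element of $dA$ is the value of a crossing $d$-set, which has a neighbor avoiding $B$. Hence $(k-d)A\supseteq-G_d=G_{k-d}$.

Suppose that $\ell A\ne G_\ell$. Then $\ell<k-d$, and~\eqref{eq:growth} gives
\[
\ell+1\le|\ell A|<|G_0|<1/\delta.
\]
In particular $\delta<1/(\ell+2)$. By the definition of $\rho$, this leaves only the case $\ell=1$, where $\delta\ge g(k,d,1)\ge1/4$.
The display now forces $|A|=2$ and $|G_0|=3$, so $A=\{a,b\}$ with $a-b$ of order $3$.

A $k$-set that avoids $B$ and has $i$ vertices of value $a$ has value $kb+i(a-b)$. So for all edges avoiding $B$, the number of vertices of value $a$ has the same residue $j$ modulo $3$, just as in Construction~\ref{con:db}.
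Let $p$ be the proportion of vertices of value $a$. By~\eqref{eq:g}, some $0\le i\le d$ satisfies $\Prob[i+\Bin(k-d,p)\equiv j \pmod 3]\le g(k,d,1)\le\delta$.
A crossing $d$-set with $i$ vertices of value $a$ and $d-i$ of value $b$ then has at most $(\delta+O(1/s))\binom{ks}{k-d}$ neighbors avoiding $B$. This contradicts (T1).
\end{proof}

\subsection{A positive fractional matching}

\begin{lemma}\label{lem:space}
For every template $R$, there are positive integers $t_0$ and $b_f$, $f\in E(R)$, with $\sum_fb_f\one_f=t_0\one_X$.
\end{lemma}

\begin{proof}
Let $w\in\mathbb R^X$ be a weighting of the vertices with $w(f)\ge0$ for all edges $f$ and $w(X)\le0$, where $w(Y):=\sum_{v\in Y}w(v)$.
By Stiemke's theorem for the vectors $\one_f$ and $-\one_X$, it suffices to show that $w=0$.

Order the vertices by weight. Let $T$ consist of the $\lfloor\e s/2\rfloor$ heaviest and $B$ of the $kd$ lightest. Then $B$ contains a crossing $d$-set $D$.
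Let $R'$ be the $k$-graph on $X\setminus(T\cup B)$ whose edges are all $k$-sets of nonnegative weight.
Any $d$-set $D'$ in $R'$ has $w(D')\ge w(D)$, so every neighbor of $D$ in $R$ that avoids $T\cup B\cup D'$ is a neighbor of $D'$ in $R'$.
By (T1), $\delta_d(R')\ge(c_d^*(k)+\gamma)\binom{ks}{k-d}$. As $s$ is large, $R'$ has a matching that covers all of $X\setminus T$ except for a set $U\supseteq B$ with $|U|\le|T|/k$.

Let $\lambda$ be the least weight in $T$. By (T2), each $v\notin T$ lies in an edge of $R$ all of whose vertices have weight at most $\lambda$. Hence $\lambda\ge0$ and $-(k-1)\lambda\le w(v)\le\lambda$.
The edges of the matching have nonnegative weight, so
\[
0\ge w(X)\ge w(T)+w(U)\ge w(T)-\frac{k-1}{k}\lambda|T|\ge\frac{w(T)}k.
\]
Thus $w$ vanishes on $T$. Then $\lambda=0$, and $w$ vanishes everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $H$ be an $n$-vertex $k$-graph with $\delta_d(H)\ge(\delta+5\gamma)\binom{n-d}{k-d}$, and let $M$ be a maximum matching in $H$.
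Suppose that $M$ is not near perfect, and fix a set $S$ of $k+\ell$ uncovered vertices.
Since $\delta\ge c_d^*(k)$, the matching $M$ misses at most $\e n$ vertices. So for every $d$-set of $H$, a sequence of $k-d$ independent uniform vertices of $V(M)$ completes it to an edge with probability at least $\delta+4\gamma$.

Order the vertices within each edge of $M$. For $\bfe=(e_1,\dots,e_s)\in M^s$, define $\phi_\bfe:X\cup S\to V(H)$ by sending $(i,j)$ to the $j$-th vertex of $e_i$ and fixing each vertex of $S$.
We regard each vertex of $S$ as an additional row.
The \emph{pattern} of $\bfe$ is the $k$-graph on $X\cup S$ whose edges are the crossing $k$-sets that $\phi_\bfe$ maps onto edges of $H$.
Call $\bfe$ \emph{good} if its terms are distinct and, in its pattern, every crossing $d$-subset of $X\cup S$ has at least $(\delta+2\gamma)\binom{ks}{k-d}$ neighbors inside $X$.

\begin{claim}\label{clm:good}
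At least half of the sequences in $M^s$ are good.
\end{claim}

\begin{proof}
Choose $e_1,\dots,e_s\in M$ independently and uniformly. Two of them coincide with probability at most $s^2/|M|$.
Fix a crossing $d$-set $D$ and a set $I\subseteq[s]$ of size $s-d$ such that $I\times[k]$ avoids $D$. Condition on any distinct values of the $e_i$ with $i\notin I$; this determines the $d$-set $\phi_\bfe(D)$.

Let $Z$ be the proportion of the crossing $(k-d)$-subsets of $I\times[k]$ that are neighbors of $D$ in the pattern.
A uniformly random such subset is mapped to $k-d$ independent uniform vertices of $V(M)$, so $\mathbb EZ\ge\delta+4\gamma$.
Changing one $e_i$ with $i\in I$ changes $Z$ by at most $k/(s-d)$.
By McDiarmid's inequality, except with probability $\exp(-2\gamma^2(s-d)/k^2)$, the number of neighbors of $D$ inside $X$ is at least
\[
(\delta+3\gamma)k^{k-d}\binom{s-d}{k-d}\ge(\delta+2\gamma)\binom{ks}{k-d}.
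\]
There are at most $(ks+2k)^d$ choices of $D$, so the total failure probability is less than $1/2$.
\end{proof}

The number of possible patterns is bounded in terms of $k$ and $s$. Hence some $k$-graph $P$ is the pattern of at least $\eta|M|^s$ good sequences, where $\eta=\eta(k,s)>0$.
The induced $k$-graph $P[X]$ is a template. Moreover, each $u\in S$ lies in an edge $f_u$ of $P$ whose other vertices are in $X$, as we see by extending $u$ to a crossing $d$-set with vertices of $X$.

The vector $\bfz:=\one_S-\sum_{u\in S}\one_{f_u}$ is supported on $X$, and its coordinate sum is congruent to $\ell$ modulo $k$.
By Lemma~\ref{lem:div}, it is the sum of $\ell$ unit vectors and an integer combination of edges of $P[X]$.
Adding a large multiple of the identity in Lemma~\ref{lem:space} makes all the coefficients nonnegative. We obtain a positive integer $t$ and a multiset $F$ of edges of $P$, including the edges $f_u$, such that
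\begin{equation}\label{eq:rematch}
t\one_X+\one_S=\sum_{f\in F}\one_f+(\text{a sum of $\ell$ unit vectors}).
\end{equation}
Summing the coordinates gives $|F|=st+1$. Since $t$ depends only on $P$, it is bounded in terms of $k$ and $s$.

By Erd\H{o}s's theorem, there are $M_1,\dots,M_s\subseteq M$ of size $t$ such that every $\bfe\in M_1\times\dots\times M_s$ is good and has pattern $P$. Good sequences have distinct terms, so the $M_i$ are pairwise disjoint.
For $v=(i,j)\in X$, let $V_v$ be the set of $j$-th vertices of the edges in $M_i$. For $v\in S$, let $V_v:=\{v\}$. These sets are pairwise disjoint.

By~\eqref{eq:rematch}, each $v\in X\cup S$ occurs in at most $|V_v|$ members of $F$. Replace these occurrences by distinct vertices of $V_v$.
Each $f\in F$ is crossing, so it turns into $\phi_\bfe(f)$ for some $\bfe\in M_1\times\dots\times M_s$, which is an edge of $H$.
We have found $st+1$ disjoint edges inside $S\cup V(M_1\cup\dots\cup M_s)$. Exchanging the $st$ edges of $M_1\cup\dots\cup M_s$ for them contradicts the maximality of $M$. \qed

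\section{Concluding Remarks}

Han~\cite[Conjecture 1.10]{Han2} conjectured that $m_d'(k,n)/\binom{n-d}{k-d}$ always tends to the larger of $g(k,d,\ell)$ and $1-(1-1/k)^{k-d}$.
The proof of Lemma~\ref{lem:div} suggests looking for other groups $G$ and sets $A$ with $\ell A\ne G_\ell$. A set with three elements shows that the conjecture fails for large $\ell$.

\begin{proposition}
Let $1/k\ll1/a\ll1$ with $a\in\mathbb N$ and $3\mid k$, and let $d=k-3a$ and $\ell=3a-3$. Then
\[
\liminf_{n\to\infty,\ n\equiv\ell \bmod k}\ m_d'(k,n)\Big/\binom{n-d}{k-d}\ \ge\ \frac{4^{-a}}{3a+1}\ >\ \max\big\{g(k,d,\ell),\,1-(1-1/k)^{k-d}\big\}.
\]
\end{proposition}

\begin{proof}
Note that $3\mid n$. Take three parts of sizes $n/3+a$, $n/3$ and $n/3-a$. Let the edges be the $k$-sets whose three intersection sizes with the parts are congruent modulo $3a$.
The numbers of vertices that a matching misses in the three parts are then distinct and congruent modulo $a$. Their sum is at least $3a>\ell$, so no matching is near perfect.

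Consider a $d$-set with vector of intersection sizes $\bfy$. Let $\bfz\in\Z^3$ be a shortest vector with coordinate sum $3a$ such that the coordinates of $\bfy+\bfz$ are congruent modulo $3a$; the vector $(k/3,k/3,k/3)-\bfy$ is a candidate.
Comparing $\bfz$ with $\bfz\pm(-2a,a,a)$ gives $0\le z_1\le2a$, and likewise for $z_2$ and $z_3$. The largest coordinate thus lies between $a$ and $2a$.
So, up to $o(1)$, the proportion of $3a$-sets that are neighbors of our $d$-set is at least
\[
\frac{(3a)!}{z_1!\,z_2!\,z_3!}\,27^{-a}\ge\binom{3a}{a}27^{-a}=4^{-a}\,\Prob[\Bin(3a,1/3)=a]\ge\frac{4^{-a}}{3a+1}.
\]

On the other hand, $1-(1-1/k)^{3a}\le3a/k$. In~\eqref{eq:g}, the number $j-i$ runs over all residues modulo $\ell+2=3a-1$, and each of $2$ and $3a-2$ is the only member of its class in $\{0,\dots,3a\}$.
Taking the geometric mean of these two probabilities gives $g(k,d,\ell)\le\max_p\binom{3a}{2}(p(1-p))^{3a/2}=\binom{3a}28^{-a}$. Both bounds are less than $4^{-a}/(3a+1)$.
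\end{proof}

\end{document}
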